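\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sX}{\mathcal X}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{\bf A short proof of the boundary Harnack principle\\
from the elliptic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barlow and Murugan that the elliptic
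Harnack inequality implies a scale-invariant boundary Harnack principle on
inner uniform domains. The proof rests on one barrier function and one
induction, and needs no doubling property, capacity estimate, integral
representation or separate Carleson estimate.
\end{abstract}

\section{Introduction}

Consider a metric space $(\sX,d)$ carrying a notion of harmonic function. The
\emph{elliptic Harnack inequality} (EHI) says that the values of a non-negative
harmonic function on a ball are comparable to one another on the concentric
ball of half the radius. The \emph{boundary Harnack principle} (BHP) makes the
same assertion about the ratio of two positive harmonic functions in a domain,
near a part of the boundary where both vanish.

For Lipschitz domains the BHP is due to Ancona, Dahlberg and Wu
\cite{Anc,Dah,Wu}. Two later lines of work concern us. The first uses Green
functions. Aikawa \cite{Aik} combined them with the box argument of Bass and
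Burdzy \cite{BB} to treat uniform domains, and his method was carried over to
Dirichlet spaces with heat kernel bounds in \cite{GyS,LS,Lie}. Barlow and
Murugan \cite{BM19} showed that the EHI can replace the heat kernel bounds, and
Chen \cite{Che} adapted their proof to uniform domains in spaces which need not
be geodesic. These proofs pass from capacities to harmonic measure, then to a
four-point inequality for the Green function, and finally, by balayage, to
general harmonic functions.

The second line uses growth lemmas; see Safonov \cite{Saf}, Kim and Safonov
\cite{KS}, and De Silva and Savin \cite{DS}. The short proof in \cite{DS}
iterates the weak Harnack inequality to obtain an `almost positivity'
property, iterates this property over scales, and combines the outcome with a
separately proved Carleson estimate. Hara \cite{Ha1} has recently developed
this approach axiomatically for uniform domains in metric spaces. He assumes
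a doubling measure and density estimates with respect to it, neither of which
is among the hypotheses of \cite{BM19}.

We follow the second line, and shorten it. We prove a growth lemma directly
from the EHI. We then show, for suitably normalized harmonic functions $u$ and
$v$, that
\begin{equation}\label{e:idea}
 u\le \lambda_j v+\kappa^j \quad\text{on } B_U(\xi,r_j),\qquad j\in\mathbb Z,
\end{equation}
where $\kappa<1$, the $\lambda_j$ increase to a finite limit, and the $r_j$
decrease from $2r$ to $r$. For bounded $u$ this is trivial near $j=-\infty$,
at $j=+\infty$ it is the BHP, and the step from $j$ to $j+1$ is one application
of the growth lemma.

The result is the following; its terms are defined in Sections
\ref{s:iud}--\ref{s:harm}.

\begin{theorem}\label{T:main}
Let $(\sE,\sF)$ be a regular, strongly local Dirichlet form on $L^2(\sX,\mu)$,
where $(\sX,d)$ is a complete, separable, locally compact length space and
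$\mu$ is a Radon measure of full support. Suppose that the EHI and Assumption
\ref{A:gap} hold. Given a $(c_U,C_U)$-inner uniform domain $U\subsetneq\sX$, put
\[
 A_0=3C_U+4,\qquad R(U)=\diam(U)/20\in(0,\infty].
\]
There is a constant $C_1$, depending only on $c_U$, $C_U$ and the constant in
the EHI, with the following property. If $\xi\in\partial_{\widetilde U}U$,
$0<r<R(U)$, and $u,v\ge0$ are harmonic in $B_U(\xi,A_0r)$ with Dirichlet
boundary conditions along $\partial_{\widetilde U}U$, then
\begin{equation}\label{e:bhp}
 u(x)v(y)\le C_1\,u(y)v(x)\qquad\text{for all } x,y\in B_U(\xi,r).
\end{equation}
\end{theorem}

\begin{remark}
(1) In \eqref{e:bhp} we use continuous versions. By Lemma \ref{L:power}, $v$ is
either identically zero or everywhere positive on $B_U(\xi,r)$. In the second
case \eqref{e:bhp} says that $\sup u/v\le C_1\inf u/v$ on this ball.\\
(2) Theorem \ref{T:main} contains \cite[Theorem 1.1]{BM19}, including the
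dependence of the constants. Assumption \ref{A:gap} is one clause of
\cite[Assumption 4.9]{BM19}; the remaining clauses, which concern a Green
kernel, are not used here.\\
(3) Apart from textbook facts on length spaces and Dirichlet forms, the only
result we quote is the standard one that the EHI makes non-negative harmonic
functions continuous.
\end{remark}

Sections \ref{s:iud} and \ref{s:dir} set out the geometry and the facts on
Dirichlet forms. Section \ref{s:harm} contains the maximum principle, the usual
Harnack chain bound, and the barrier. In Section \ref{s:proof} we prove the
growth lemma and run the induction.

Several of the ideas are borrowed. The barrier comes from Barlow's use of
symmetry to compare values of a Green function on a sphere \cite{Bar}; see also
\cite[Section 3]{BM18}. Lemma \ref{L:comp} replaces, and draws on, the proof of
metric doubling in \cite{BM18} and the comparison of balls in
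\cite[Lemma 3.7]{LS}. The steps $j\le0$ of \eqref{e:idea} recast the classical
proof of the Carleson estimate, as in \cite{CFMS}, and the steps $j>0$ are akin
to the box argument. An iteration on $(u-\lambda v)^+$ with increasing
$\lambda$, driven by energy and Sobolev inequalities, is used by Hara
\cite{Ha2} for $p$-harmonic functions. What this note adds is the single
induction \eqref{e:idea}, and the direct passage from the EHI to a growth lemma
in the inner metric.

All constants below depend only on $c_U$, $C_U$ and the constant $C_H$ of the
EHI, unless stated otherwise. We write $a\asymp b$ if $a\le Cb$ and $b\le Ca$
for such a constant $C$.

\section{Inner uniform domains}\label{s:iud}

Let $(\sX,d)$ be as in Theorem \ref{T:main}. Write $B(x,t)=\{d(x,\cdot)<t\}$ and
$\ol B(x,t)=\{d(x,\cdot)\le t\}$. Closed balls are compact and any two points
are joined by a geodesic \cite[Section 2.5]{BBI}. The
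\emph{$t$-neighbourhood} of a set is the union of the open balls of radius $t$
centred in it. We shall use twice the following observation:
\begin{equation}\label{e:geod}
\begin{gathered}
 \text{if } d(p,q)\le d(p,q'), \text{ then a geodesic from $p$ to $q$}\\
 \text{stays at distance at least } \tfrac12 d(q,q') \text{ from } q'.
\end{gathered}
\end{equation}
Indeed, a point $z$ of the geodesic has $d(z,q')\ge d(p,q)-d(p,z)=d(z,q)$, and
hence $d(q,q')\le2d(z,q')$.

\begin{definition}[Inner metric]
Let $U\subsetneq\sX$ be open and connected, and let $d_U(x,y)$ be the infimum
of the lengths of curves in $U$ from $x$ to $y$. The completion of $(U,d_U)$ is
denoted by $\widetilde U$, and we put
\[
 \partial_{\widetilde U}U=\widetilde U\setminus U,\qquad
 B_U(x,t)=\{y\in U:d_U(x,y)<t\},\qquad
 \delta_U=d(\cdot,\sX\setminus U).
\]
The centre $x$ may be any point of $\widetilde U$.
\end{definition}

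Clearly $d\le d_U$. By following geodesics we see that
\begin{equation}\label{e:balls}
 B(x,t)=B_U(x,t)\qquad\text{for } x\in U,\ 0<t\le\delta_U(x).
\end{equation}
So $d$ and $d_U$ define the same topology on $U$, and
$\delta_U(x)\le d_U(x,\xi)$ for $\xi\in\partial_{\widetilde U}U$.

\begin{definition}[Inner uniform domain]
The domain $U$ is \emph{$(c_U,C_U)$-inner uniform} if any $x,y\in U$ are joined
by a curve in $U$ of length at most $C_Ud_U(x,y)$, all of whose points $z$
satisfy
\begin{equation}\label{e:cigar}
 \delta_U(z)\ge c_U\min\{d_U(x,z),d_U(y,z)\}.
\end{equation}
We call this an \emph{inner uniform curve}. We may and do assume $c_U\le1$.
\end{definition}

Diameters are taken in the metric $d$. (This choice is immaterial, since
\eqref{e:cigar} gives $\frac12c_U\diam(U,d_U)\le\sup\delta_U\le\diam(U)$.)

From now on we fix such a domain $U$, a point $\xi\in\partial_{\widetilde U}U$
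and $0<r<\diam(U)/20$, and we put
\[
 D=B_U(\xi,2r).
\]
For $y\in U$, take an inner uniform curve from $y$ to a point at distance at
least $2r$ from $y$, and stop it when $d_U(y,\cdot)$ first equals $r$. Call the
stopped curve $\gamma_y$. By \eqref{e:cigar},
\begin{equation}\label{e:john}
 \delta_U(z)\ge c_U\,d_U(y,z)\qquad\text{for all } z\in\gamma_y.
\end{equation}
Let $o$ be the final point of $\gamma_y$ for one fixed $y\in D$. Then
$o\in B_U(\xi,3r)$ and $\delta_U(o)\ge c_Ur$.

\begin{lemma}\label{L:sphere}
Let $x\in U$ and $\delta_U(x)<t\le c_Ur/3$. For each $y\in U\cap B(x,t)$ there
is $z\in U$ with
\[
 d(x,z)=2t,\qquad \delta_U(z)\ge c_Ut,\qquad d_U(y,z)\le 3t/c_U .
\]
\end{lemma}

\begin{proof}
On $\ol B(x,2t)$ we have $\delta_U<3t\le c_Ur$, so $\gamma_y$ ends outside this
ball. Take $z\in\gamma_y$ with $d(x,z)=2t$. Then
$c_Ut\le c_Ud_U(y,z)\le\delta_U(z)<3t$ by \eqref{e:john}.
\end{proof}

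\section{Dirichlet spaces}\label{s:dir}

Let $(\sE,\sF)$ be a regular symmetric Dirichlet form on $L^2(\sX,\mu)$. It is
\emph{strongly local} if $\sE(f,g)$ vanishes whenever $f,g\in\sF$ are compactly
supported and one of them is constant near the support of the other. We give
$\sF$ the norm $(\sE(f,f)+\|f\|_2^2)^{1/2}$. We need the following standard
facts; see \cite[Sections 1.4, 2.1, 2.3 and Theorem 4.4.3]{FOT}. As usual, q.e.\
means outside a set of capacity zero.

\begin{itemize}
\item[(F1)] Each $f\in\sF$ has a quasi-continuous version, which we always use.
An inequality between quasi-continuous functions which holds a.e.\ on an open
set holds q.e.\ there.
\item[(F2)] For open $\Omega$, the space
$\sF^0(\Omega)=\{f\in\sF:f=0\text{ q.e. on }\sX\setminus\Omega\}$ is the closure
of $\sF\cap C_c(\Omega)$ in $\sF$. Each compact $K\subset\Omega$ has a
\emph{cutoff}, that is, a function in $\sF\cap C_c(\Omega)$ equal to $1$ near
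$K$. The space $\sF\cap C_c(\sX)$ is an algebra.
\item[(F3)] If $f\in\sF$ and $a\ge0$, then $f_a=(f-a)^+$ lies in $\sF$ and
$\sE(f_a,f_a)\le\sE(f,f_a)$. Also $f\wedge a\to f$ in $\sF$ as $a\to\infty$.
\end{itemize}

Call a non-empty bounded open set $\Omega$ \emph{small} if
$\diam(\Omega)\le\diam(\sX)/5$.

\begin{assumption}\label{A:gap}
For each small $\Omega$ there is $\lambda(\Omega)>0$ such that
$\sE(f,f)\ge\lambda(\Omega)\|f\|_2^2$ for all $f\in\sF^0(\Omega)$.
\end{assumption}

Thus $(\sF^0(\Omega),\sE)$ is a Hilbert space when $\Omega$ is small. The size
of $\lambda(\Omega)$ will play no role. By the choice of $r$, every non-empty
open set of diameter at most $4r$ is small. This covers all the sets to which we
apply Lemmas \ref{L:max} and \ref{L:barrier} in Section \ref{s:proof}.

\section{Harmonic functions and barriers}\label{s:harm}

\subsection{Harmonic functions}

\begin{definition}
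A function $f$ on an open set $\Omega$ is \emph{harmonic} if, for each open
$G$ with compact closure in $\Omega$, it agrees a.e.\ on $G$ with some
$f^\#\in\sF$ such that $\sE(f^\#,\phi)=0$ for all $\phi\in\sF$ compactly
supported in $G$. If $\Omega\subset U$, then $f$ has \emph{Dirichlet boundary
conditions along $\partial_{\widetilde U}U$} if, on each bounded open
$G\subset\Omega$ with $d_U(G,U\setminus\Omega)>0$, it agrees a.e.\ with an
element of $\sF^0(U)$.
\end{definition}

These are the notions used in \cite{BM19}. We shall use the boundary condition
only with $G=D$. By (F2), a function $f\in\sF$ is harmonic in $\Omega$ if and
only if $\sE(f,\phi)=0$ for all $\phi\in\sF^0(\Omega)$. For completeness we
prove the well known maximum principle in the form we need.

\begin{lemma}[Maximum principle]\label{L:max}
Let $f\in\sF$ be harmonic in a small set $\Omega$, and let $a\ge0$. If $f\le a$
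q.e.\ on $\partial\Omega$, then $f\le a$ q.e.\ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\phi\in\sF\cap C_c(\sX\setminus\partial\Omega)$. Multiplying by a cutoff of
$\Omega\cap\supp\phi$ shows that $\one_\Omega\phi\in\sF^0(\Omega)$, and locality
gives $\sE(\phi-\one_\Omega\phi,\one_\Omega\phi)=0$. In particular
$\phi\mapsto\one_\Omega\phi$ is a contraction in the norm of $\sF$. By (F2) both
conclusions therefore extend to $\phi\in\sF^0(\sX\setminus\partial\Omega)$, and
so to $\phi=(f-a)^+$. Put $\psi=\one_\Omega(f-a)^+$ and $g=f\wedge a+\psi$.
Then $\sE(f-g,\psi)=0$ and $(g-a)^+=\psi$, so by (F3)
\[
 \sE(\psi,\psi)\le\sE(g,\psi)=\sE(f,\psi)=0 .
\]
Hence $\psi=0$.
\end{proof}

\subsection{Elliptic Harnack inequality}

\begin{definition}
The EHI holds with constant $C_H$ if every $f\ge0$ which is harmonic in a ball
$B(x,t)$ satisfies
\[
 \operatorname*{ess\,sup}_{B(x,t/2)}f\le C_H\operatorname*{ess\,inf}_{B(x,t/2)}f.
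\]
\end{definition}

Since $\sX$ is geodesic, replacing $1/2$ by another number in $(0,1)$ only
changes $C_H$. We assume the EHI from now on. By the usual oscillation argument
\cite[Lemma 5.2]{GT}, non-negative harmonic functions have continuous versions.
Pointwise values always refer to these versions, which is consistent with (F1).
Applying the EHI repeatedly along a curve gives:
\begin{itemize}
\item[(H)] If $f\ge0$ is harmonic in the $t$-neighbourhood of a curve of length
at most $Lt$ from $p$ to $q$, then $f(p)\le C_H^{2L+1}f(q)$.
\end{itemize}

\begin{lemma}\label{L:power}
There is a constant $\alpha>0$ such that every $f\ge0$ which is harmonic in
$B_U(\xi,A_0r)$ satisfies
\[
 \Big(\frac{\delta_U(y)}{8r}\Big)^{\alpha}f(o)\le f(y)\le
 \Big(\frac{8r}{\delta_U(y)}\Big)^{\alpha}f(o)\qquad\text{for all } y\in D.
\]
\end{lemma}

\begin{proof}
Call $p,q\in B_U(\xi,3r)$ \emph{linked} if, for some $t\in(0,r]$, we have
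$d_U(p,q)\le6t$ and $\delta_U(p)\wedge\delta_U(q)\ge c_Ut$. An inner uniform
curve between such points has length at most $6C_Ut$, and so lies in
$B_U(\xi,(A_0-1)r)$. On this curve $\delta_U\ge c_U^2t/2$: use the triangle
inequality within distance $c_Ut/2$ of the ends, and \eqref{e:cigar} elsewhere.
By \eqref{e:balls} and (H), $f(p)\le2^\alpha f(q)$ for a constant $\alpha>0$.

Now let $y\in D$. Choose $y_k\in\gamma_y$ with $d_U(y,y_k)=2^{-k}r$, and let
$n\ge0$ be the least integer with $2^{-n}r\le\delta_U(y)$. As $\delta_U(y)<2r$,
we have $2^{n+2}\le8r/\delta_U(y)$. By \eqref{e:john}, each of the $n+2$
consecutive pairs in the sequence $o,y_0,y_1,\dots,y_n,y$ is linked, and both
bounds follow.
\end{proof}

\subsection{A barrier}

The next lemma says, in effect, that a ball is hit with probability bounded
below. The ratio $20/c_U$ is simply the one needed later.

\begin{lemma}[Cf.\ \cite{Bar} and {\cite[Section 3]{BM18}}]\label{L:barrier}
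There is a constant $\theta\in(0,1)$ with the following property. Let $s>0$ and
$d(x,z)=20s/c_U$, and let $\Omega$ be a small set containing the
$4s$-neighbourhood of a geodesic $\gamma$ from $x$ to $z$. Then there is a
non-negative $h\in\sF^0(\Omega)$, harmonic in $\Omega\setminus\ol B(z,s)$, with
\[
 h(x)=\theta,\qquad h\le1\ \text{ q.e. on } \sX\setminus B(z,s).
\]
\end{lemma}

\begin{proof}
For $p\in\ol B(z,2s)$, the Riesz representation theorem gives
$g_p\in\sF^0(\Omega)$ with
\[
 \sE(g_p,\phi)=\frac1{\mu(B(p,s/4))}\int_{B(p,s/4)}\phi\,d\mu
 \qquad\text{for all }\phi\in\sF^0(\Omega).
\]
This function is harmonic in $\Omega\setminus\ol B(p,s/4)$. It is non-negative,
because (F3) gives $\sE(g_p^-,g_p^-)\le-\sE(g_p,g_p^-)\le0$. If
$p,q\in\ol B(z,2s)$ and $d(p,q)\ge s$, then by the EHI $g_p(q)$ is comparable to
the mean of $g_p$ over $B(q,s/4)$, which is $\sE(g_q,g_p)$. Since $\sE$ is
symmetric,
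\begin{equation}\label{e:sym}
 g_p(q)\asymp g_q(p).
\end{equation}

Let $x'\in\gamma$ have $d(z,x')=2s$, and let $y$ be any point with $d(z,y)=s$.
A geodesic triangle with vertices $x',y,z$ has sides of length at least $s$ and
perimeter at most $6s$, so it lies in $\ol B(z,3s)$. Name its vertices
$p_1,p_2,p_3$ so that $p_1p_3$ is a longest side. By \eqref{e:geod}, each of the
other two sides stays at distance at least $s/2$ from the opposite vertex. Using
(H) along these two sides with $t=s/4$, and \eqref{e:sym} in the middle, we get
\[
 g_{p_3}(p_2)\asymp g_{p_3}(p_1)\asymp g_{p_1}(p_3)\asymp g_{p_1}(p_2).
\]
By \eqref{e:sym}, all six numbers $g_{p_i}(p_j)$, $i\ne j$, are comparable. In
particular $g_z(y)\asymp g_z(x')$. Also $g_z(x')\asymp g_z(x)$, by (H) along
$\gamma$.

Thus there is a constant $\theta\in(0,1)$ such that $\theta g_z\le g_z(x)$ on
the sphere $\{d(z,\cdot)=s\}$. By the maximum principle in
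$\Omega\setminus\ol B(z,s)$, this inequality holds q.e.\ outside $B(z,s)$. If
$g_z(x)$ were zero, $g_z$ would be supported in $\ol B(z,s)$, and for a cutoff
$\phi$ of this ball in $\Omega$ strong locality would give
$0=\sE(g_z,\phi)=1$. So we can take $h=\theta g_z/g_z(x)$.
\end{proof}

\section{Proof of Boundary Harnack Principle}\label{s:proof}

The barrier lives in a ball of $\sX$, whereas $u$ and $v$ are given on an inner
ball. We first use the barrier to compare the two kinds of ball. Put
\[
 K_1=\frac{7}{c_U\theta},\qquad K_2=\frac{31K_1}{c_U},\qquad
 \kappa=1-\frac\theta2 .
\]

\begin{lemma}\label{L:comp}
Let $x\in U$ and $0<t\le c_Ur/3$. Every connected set $W$ with
$x\in W\subset U\cap B(x,t)$ lies in $B_U(x,K_1t)$.
\end{lemma}

\begin{proof}
By \eqref{e:balls} we may assume $\delta_U(x)<t$. Suppose the conclusion fails,
and let $N=\lfloor1/\theta\rfloor$. Being connected, $W$ contains points $y_i$
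with $d_U(x,y_i)=7it/c_U$ for $0\le i\le N$. Let $z_i$ be the point that Lemma
\ref{L:sphere} gives for $y_i$, and let $s=c_Ut/10$. For $i\ne j$ we have
$d_U(z_i,z_j)\ge t/c_U\ge10s$ and $\delta_U(z_i)\ge10s$, so $d(z_i,z_j)\ge10s$
by \eqref{e:balls}.

All the $z_i$ are at distance $2t=20s/c_U$ from $x$. By \eqref{e:geod}, a
geodesic from $x$ to $z_i$ stays at distance at least $5s$ from the other $z_j$.
So Lemma \ref{L:barrier} gives a barrier $h_i$ for the points $x,z_i$ in the set
\[
 \Omega_i=B(x,3t)\setminus\bigcup_{j\ne i}\ol B(z_j,s).
\]
The sum $\sum_ih_i$ is harmonic in $\bigcap_i\Omega_i\setminus\bigcup_i\ol
B(z_i,s)$. At q.e.\ boundary point of this set at most one term of the sum is
non-zero, and that term is at most $1$. The maximum principle gives
$(N+1)\theta=\sum_ih_i(x)\le1$, contrary to the choice of $N$.
\end{proof}

\begin{lemma}[Growth lemma]\label{L:growth}
Let $x\in U$, $0<K_2s\le r$ and $M>0$. Let $w\in\sF^0(U)$ be harmonic and
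continuous in $B=B_U(x,K_2s)$, and suppose that
\[
 w\le M\ \text{ on } B,\qquad w\le M/2\ \text{ on } B\cap\{\delta_U\ge s\}.
\]
Then $w(x)\le\kappa M$.
\end{lemma}

\begin{proof}
As $\kappa\ge1/2$, we may assume $\delta_U(x)<s$. Let $t=10s/c_U$, so that
$3t\le c_Ur/3$. By Lemma \ref{L:sphere} there is $z$ with $d(x,z)=2t$ and
$\delta_U(z)\ge10s$. Let $h$ be the barrier for $x,z$ in $\Omega=B(x,3t)$, and
let $W$ be the component of $(U\cap\Omega)\setminus\ol B(z,s)$ which contains
$x$. By Lemma \ref{L:comp}, $W\subset B_U(x,3K_1t)$. Since $3K_1t<K_2s$, it
follows that $U\cap\ol W\subset B$.

As $\sX$ is locally connected, $W$ is open and each point of $\partial W$ lies in
$\sX\setminus U$, in $U\setminus\Omega$, or on the sphere $\{d(z,\cdot)=s\}$.
Quasi-everywhere on these three parts of $\partial W$ we have, respectively,
\[
 w=0,\ h\le1;\qquad w\le M,\ h=0;\qquad w\le M/2,\ h\le1 .
\]
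So $w+Mh/2\le M$ q.e.\ on $\partial W$, and hence on $W$ by the maximum
principle. At $x$ this reads $w(x)\le(1-\theta/2)M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $u(o)=0$ or $v(o)=0$, then both sides of \eqref{e:bhp} vanish by Lemma
\ref{L:power}. So assume that both numbers are positive. For $j\in\mathbb Z$ put
\[
 a_j=\kappa^{|j|/2},\qquad \lambda_j=\sum_{i<j}a_i,\qquad
 s_j=\eps r\,a_j^{1/\alpha},\qquad r_j=r+K_2\sum_{i\ge j}s_i,
\]
where the constant $\eps$ is defined by $K_2\sum_{j\in\mathbb Z}s_j=r$. Let
$\Lambda=\sum_{j\in\mathbb Z}a_j$ and $B_j=B_U(\xi,r_j)$, so that
$B_U(\xi,r)\subset B_j\subset D$. Multiply $u$ and $v$ by constants to make
$u(o)=\frac12(\eps/8)^\alpha$ and $v(o)=(8/\eps)^\alpha$. Then Lemma
\ref{L:power} gives
\begin{equation}\label{e:core}
 u\le\frac1{2a_j}\quad\text{and}\quad v\ge a_j
 \qquad\text{on } D\cap\{\delta_U\ge s_j\}.
\end{equation}
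By the boundary condition, the restrictions of $u$ and $v$ to $D$ extend to
elements of $\sF^0(U)$. We denote the absolute values of these extensions again
by $u$ and $v$. We shall show that
\begin{equation}\label{e:goal}
 u\le\Lambda v\qquad\text{on } B_U(\xi,r).
\end{equation}

\emph{The induction.} Let $f\in\sF^0(U)$ be harmonic and bounded in $D$, with
$0\le f\le u$ there. We claim that, for all $j\in\mathbb Z$,
\begin{equation}\label{e:ind}
 f\le\lambda_jv+\kappa^j\qquad\text{on } B_j .
\end{equation}
This holds for all sufficiently negative $j$, since $f$ is bounded. Suppose it
holds for $j$, and put $w=f-\lambda_{j+1}v$. Then
$w\le\kappa^j-a_jv\le\kappa^j$ on $B_j$. On $B_j\cap\{\delta_U\ge s_j\}$ we
have, by \eqref{e:core},
\[
 w\le u\le\frac1{2a_j}\le\frac{\kappa^j}2\quad\text{if } j\le0,
 \qquad\qquad
 w\le\kappa^j-a_j^2=0\quad\text{if } j>0 .
\]
If $x\in B_{j+1}$, then $B_U(x,K_2s_j)\subset B_j$, so Lemma \ref{L:growth} with
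$M=\kappa^j$ gives $w(x)\le\kappa^{j+1}$. This is \eqref{e:ind} for $j+1$.
Letting $j\to\infty$, we obtain $f\le\Lambda v$ on $B_U(\xi,r)$.

\emph{Removing the boundedness.} For $g\in\sF$, let $Pg\in\sF^0(D)$ be defined
by $\sE(Pg,\phi)=\sE(g,\phi)$ for all $\phi\in\sF^0(D)$. The operator $P$ is
bounded on $\sF$ by Assumption \ref{A:gap}, and $Pu=0$. So by (F3) the functions
\[
 f_n=u\wedge n-P(u\wedge n)\in\sF^0(U)
\]
converge to $u$ in $L^2$. Each $f_n$ is harmonic in $D$ and equals $u\wedge n$
q.e.\ on $\partial D$. The maximum principle, applied to $-f_n$, $f_n-u$ and
$f_n$, gives $0\le f_n\le u\wedge n$ on $D$. Hence $f_n\le\Lambda v$ on
$B_U(\xi,r)$. Letting $n\to\infty$ gives \eqref{e:goal} a.e., and then
everywhere by continuity.

For the original functions, \eqref{e:goal} says that
\[
 \frac{u(x)}{u(o)}\le C_2\,\frac{v(x)}{v(o)}\quad\text{for } x\in B_U(\xi,r),
 \qquad\text{where } C_2=2\Lambda(8/\eps)^{2\alpha}.
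\]
Multiplying this by the same inequality at $y$, with $u$ and $v$ exchanged, gives
\eqref{e:bhp} with $C_1=C_2^2$.
\end{proof}

\begin{remark}
The steps $j\le0$ make no use of the lower bound on $v$, and remain valid with
all the $\lambda_j$ replaced by $0$. So the same lines also prove the Carleson
estimate $u\le2(8/\eps)^\alpha u(o)$ on $B_U(\xi,r)$.
\end{remark}

\begin{thebibliography}{CFMS}
\small

\bibitem[Aik]{Aik} H. Aikawa. Boundary Harnack principle and Martin boundary for
a uniform domain. \emph{J. Math. Soc. Japan} 53 (2001), 119--145.

\bibitem[Anc]{Anc} A. Ancona. Principe de Harnack \`a la fronti\`ere et
th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine
lipschitzien. \emph{Ann. Inst. Fourier} 28 (1978), 169--213.

\bibitem[Bar]{Bar} M. T. Barlow. Some remarks on the elliptic Harnack
inequality. \emph{Bull. London Math. Soc.} 37 (2005), 200--208.

\bibitem[BM18]{BM18} M. T. Barlow, M. Murugan. Stability of the elliptic Harnack
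inequality. \emph{Ann. of Math.} 187 (2018), 777--823.

\bibitem[BM19]{BM19} M. T. Barlow, M. Murugan. Boundary Harnack principle and
elliptic Harnack inequality. \emph{J. Math. Soc. Japan} 71 (2019), 383--412.
arXiv:1701.01782.

\bibitem[BB]{BB} R. F. Bass, K. Burdzy. A boundary Harnack principle in twisted
H\"older domains. \emph{Ann. of Math.} 134 (1991), 253--276.

\bibitem[BBI]{BBI} D. Burago, Y. Burago, S. Ivanov. \emph{A Course in Metric
Geometry}. Amer. Math. Soc., 2001.

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola, S. Salsa. Boundary
behavior of nonnegative solutions of elliptic operators in divergence form.
\emph{Indiana Univ. Math. J.} 30 (1981), 621--640.

\bibitem[Che]{Che} A. Chen. Boundary Harnack principle on uniform domains.
arXiv:2402.03571.

\bibitem[Dah]{Dah} B. Dahlberg. Estimates of harmonic measure. \emph{Arch.
Rational Mech. Anal.} 65 (1977).

\bibitem[DS]{DS} D. De Silva, O. Savin. A short proof of boundary Harnack
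principle. \emph{J. Differential Equations} 269 (2020), 2419--2429.
arXiv:1909.00062.

\bibitem[FOT]{FOT} M. Fukushima, Y. Oshima, M. Takeda. \emph{Dirichlet Forms and
Symmetric Markov Processes}, 2nd edition. De Gruyter, 2011.

\bibitem[GT]{GT} A. Grigor'yan, A. Telcs. Two-sided estimates of heat kernels on
metric measure spaces. \emph{Ann. Probab.} 40 (2012), 1212--1284.

\bibitem[GyS]{GyS} P. Gyrya, L. Saloff-Coste. Neumann and Dirichlet heat kernels
in inner uniform domains. \emph{Ast\'erisque} 336 (2011).

\bibitem[Ha1]{Ha1} T. Hara. Boundary Harnack principle for abstract
supersolutions on uniform domains. arXiv:2611.01586.

\bibitem[Ha2]{Ha2} T. Hara. Boundary Harnack principle for $p$-harmonic
functions on uniform domains. arXiv:2612.00618.

\bibitem[KS]{KS} H. Kim, M. Safonov. The boundary Harnack principle for second
order elliptic equations in John and uniform domains. \emph{Amer. Math. Soc.
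Transl. Ser. 2} 232 (2014).

\bibitem[Lie]{Lie} J. Lierl. Scale-invariant boundary Harnack principle on inner
uniform domains in fractal-type spaces. \emph{Potential Anal.} 43 (2015),
717--747.

\bibitem[LS]{LS} J. Lierl, L. Saloff-Coste. Scale-invariant boundary Harnack
principle in inner uniform domains. \emph{Osaka J. Math.} 51 (2014), 619--656.

\bibitem[Saf]{Saf} M. V. Safonov. Non-divergence elliptic equations of second
order with unbounded drift. \emph{Amer. Math. Soc. Transl. Ser. 2} 229 (2010).

\bibitem[Wu]{Wu} J.-M. G. Wu. Comparisons of kernel functions, boundary Harnack
principle and relative Fatou theorem on Lipschitz domains. \emph{Ann. Inst.
Fourier} 28 (1978), 147--167.

\end{thebibliography}
\end{document}
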